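\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recall}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{subsection}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\PrV}{\mathrm{Pr}_{\V}}
\newcommand{\Adj}{\underline{\mathrm{Adj}}}
\newcommand{\Mnd}{\underline{\mathrm{Mnd}}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\hC}{\widehat C}
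\newcommand{\hD}{\widehat D}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}

\title{Freely adjoined homotopy coherent adjoints and their 2-cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riehl and Verity showed that the $(\infty,2)$-category obtained by freely giving a single arrow a right adjoint is the classical free adjunction. We compute the result of freely adjoining right adjoints to any set of 1-cells in any $(\infty,n)$-category. The 2-cells are given by a finite recursion built on one pushout square, and we characterise the free construction by a condition of the same form. Adjoining adjoints is locally fully faithful, so every monoidal $\infty$-category is a full monoidal subcategory of a rigid one.

We then determine how far the strictness of the free adjunction extends. Over an ordinary category the spaces of 2-cells are always 1-types, and they are all discrete exactly when squares between the chosen arrows have at most one diagonal. The free $(\infty,2)$-category with all iterated left and right adjoints on a category with unique diagonals, on a monad, or on a positive computad is a 2-category.
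\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A functor of $\infty$-categories that has a right adjoint has an essentially unique one, and the same goes for the unit, the counit, and the homotopies relating them. Riehl and Verity made this precise. They proved that a left adjoint in an $(\infty,2)$-category extends to a functor out of the free adjunction $\Adj$ of Schanuel and Street \cite{SS}, and that the space of extensions is contractible \cite[4.3.11, 4.4.18]{RV}. Their theorem can be read as a computation: if the generating arrow of $[1]$ is freely given a right adjoint, in the homotopy coherent sense, then the resulting spaces of 2-cells are the sets of 2-cells of $\Adj$.

In this paper we carry out that computation with $[1]$ replaced by an arbitrary $(\infty,n)$-category $C$, $n\geq2$, and its generating arrow by an arbitrary set $S$ of 1-cells. We write $D=C[S^R]$ for the result of freely adjoining a right adjoint $u$ to each $f\in S$.

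\subsection{The 2-cells between words}

Every 1-cell of $D$ is a word in the 1-cells of $C$ and the new letters $u$. Suppose that $a,b$ are words and that $p,c$ lie in $C$. There are two evident ways to make a 2-cell $pua\Rightarrow cb$ from a 2-cell between shorter words. We may start with $p\Rightarrow cd$ in $C$ and continue with $dua\Rightarrow b$. Or we may start with $p\Rightarrow ef$ in $C$, cancel $fu$ using the counit, and continue with $ea\Rightarrow cb$. Given $p\Rightarrow ckf$ and $ka\Rightarrow b$, both methods apply. Our main theorem says that this accounts for all the 2-cells and all the higher cells between them.

To state it, let $[a,b]$ be the presheaf $p\mapsto\Hom_D(pa,b)$ on the appropriate hom-category of $C$. Write $cP$ and $Pc$ for the left Kan extensions of a presheaf $P$ along composition with $c$. Theorem~\ref{thm:main} shows that $[1,1]$ is represented by $1$, that
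\begin{align*}
[ca,b](p)&\simeq[a,b](pc), & [1,cb]&\simeq c[1,b],\\
[a,ub](p)&\simeq[a,b](fp), & [ua,1]&\simeq[a,1]f,
\end{align*}
and that there is a homotopy pushout
\begin{equation}\label{eq:intro}
[ua,cb]\;\simeq\;c[ua,b]\;\sqcup_{c[a,b]f}\;[a,cb]f.
\end{equation}
These rules shorten any pair of words, so they compute $\Hom_D(a,b)=[a,b](1)$ by finitely many pushouts and coends over hom-categories of $C$. For $C=[1]$, formula \eqref{eq:intro} is Pascal's rule for counting order-preserving maps. The theorem also has a converse, which recognises $D$ by a slightly stronger form of these rules.

In particular $C\to D$ is locally fully faithful. By iteration, so is the universal functor $C\to C^{\adj}$ to an $(\infty,n)$-category in which every 1-cell has both adjoints (theorem~\ref{thm:embedding}). The analogous statement for adjoints of $k$-cells is false for every $k\geq2$ (example~\ref{ex:higher}).

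\subsection{Coherence}

It is natural to hope that, as for $[1]$, the homotopy coherent construction agrees with the classical one for every ordinary category $C$. This is false, already for the monoid generated by an idempotent. Theorem~\ref{thm:ordinary} gives the exact answer. The spaces of 2-cells of $C[S^R]$ are always 1-types, and they are all discrete if and only if the function $k\mapsto(kf,gk)$ is injective for all $f,g\in S$. Over a 2-category, every homotopy type can occur.

In theorem~\ref{thm:coherence} we pass to all iterated adjoints. For an ordinary category $C$, we show that $C^{\adj}$ is a 2-category if and only if the same injectivity holds for all arrows $f,g$. We also show that the free $(\infty,2)$-category with adjoints on a monad, or on a computad whose 2-cells have non-empty sources and targets, is a 2-category. We leave open whether the spaces of 2-cells of $C^{\adj}$ are 1-types for every ordinary category $C$.

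\subsection{Earlier work}

Two recent papers extend the theorem of Riehl and Verity. Riva and Rovelli \cite{RR} construct $C[S^R]$ from zigzags when $C$ is an $(\infty,1)$-category and $S$ consists of all its arrows, and give generators for its 2-cells. Abell\'an \cite{Ab} treats any $(\infty,2)$-category, identifying the hom-categories with fibres of a free bifibration. For an $(\infty,1)$-category he expresses these as colimits of localisations of categories of zigzags, and he evaluates the localisations to recover $\Adj$. What we add is the computation of the mapping spaces of these hom-categories for every $C$ and $S$. Ayala and Francis \cite{AF} identify the free rigid monoidal $\infty$-category on one object with the category of framed planar tangles. The discreteness of its mapping spaces is the case of theorem~\ref{thm:coherence} with one generating 1-cell and no 2-cells.

For ordinary categories and 2-categories, free adjoints were constructed by Dawson, Par\'e, and Pronk \cite{DPP} and by Preller and Lambek \cite{PL}. In that setting full faithfulness is known \cite{CSV,De,Mi}, and Coulembier, Street, and van den Bergh \cite{CSV} give coend formulas for 2-cells whose source or target lies in $C$. Clarke, Scherer, and Zeilberger \cite{CSZ} present the strict free bifibration by a cut-free sequent calculus, of which our recursion is a homotopical relative. Uniqueness of diagonals is the hypothesis under which they obtain canonical forms. Formula \eqref{eq:intro} is analogous to Whitman's condition for free lattices \cite{Wh}, in the form of a pushout that Joyal gave it for free bicompletions \cite{Jo}. Our proof combines a gluing argument, of the kind used for conservativity theorems in categorical logic, with Kelly's doctrinal adjunction \cite{Ke}.

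\section{Free adjoints and their modules}

We study $C[S^R]$ through its actions on presentable $\infty$-categories. This section fixes notation and lists the general facts that we use.

\subsection{Presheaves and modules}

\begin{ntn}[the base of enrichment]
Fix a presentably symmetric monoidal $\infty$-category $\V$. A \emph{$\V$-category} is an $\infty$-category enriched in $\V$ \cite{GH}, and a \emph{$\V$-2-category} is one enriched in $\V$-categories. If $\V$ is the $\infty$-category of spaces, these are $(\infty,2)$-categories; if it is that of $(\infty,n-2)$-categories, they are $(\infty,n)$-categories. The functor taking underlying $(\infty,2)$-categories has a left adjoint, which we use to attach cells. Adjunctions are taken in the homotopy 2-category of the underlying $(\infty,2)$-category.

Throughout, $C$ is a small $\V$-2-category. We write $C(x,y)$ for its hom-$\V$-categories, $ba$ for the composite of $a\colon x\to y$ and $b\colon y\to z$, and $\Hom_C(a,a')\in\V$ for the object of 2-cells. Mapping spaces are denoted by $\Map$.
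\end{ntn}

\begin{rec}[enriched presheaves]\label{rec:presheaves}
Let $\PrV$ be the large $\V$-2-category of presentable $\V$-modules and cocontinuous $\V$-linear functors. A morphism $L$ of $\PrV$ has a right adjoint $L^R$ as a functor. It is a left adjoint \emph{in $\PrV$} when $L^R$ preserves colimits and $\V$-tensors. We use the following facts; see \cite{He,Hi,RZ} for the first two and \cite[\S5.5.3]{HTT}, \cite[\S4.2.3]{HA} for the third.
\begin{enumerate}
\item[(i)] Enriched presheaves define a symmetric monoidal functor $\PP$ from small $\V$-categories to $\PrV$, and morphisms $\PP A\to M$ are the same as $\V$-functors $A\to M$. In particular $\PP$ preserves cocomma objects.
\item[(ii)] For a $\V$-functor $k$, the morphism $k_!=\PP k$ is a left adjoint in $\PrV$. Its right adjoint is the restriction functor $k^*$.
\item[(iii)] Limits and cotensors with $[1]$ in $\PrV$ are computed on underlying $\infty$-categories, and colimits are computed as limits along right adjoints. Likewise, a cocomma object is the comma $\infty$-category of the right adjoints, and its coprojections are left adjoint to the projections.
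\end{enumerate}
\end{rec}

\begin{ntn}[whiskering presheaves]
Put $\hC(x,y)=\PP(C(x,y))$, and identify 1-cells with the presheaves they represent. Composition with a 1-cell $c$ extends to cocontinuous functors $P\mapsto cP$ and $P\mapsto Pc$; for instance
\[(cP)(p)=\int^d\Hom_C(p,cd)\otimes P(d).\]
Their right adjoints are $(c\bs P)(p)=P(cp)$ and $(P/c)(p)=P(pc)$. Whiskering gives a map
\[\beta\colon c(P/a)\longrightarrow(cP)/a,\]
the mate of $(cP)a\simeq c(Pa)$. If $f\dashv u$, then $uP\simeq f\bs P$ and $Pf\simeq P/u$.
\end{ntn}

\begin{rec}[modules]
A \emph{$C$-module} is a $\V$-2-functor $M\colon C\to\PrV$. We write $cm$ for $M(c)(m)$ and call natural transformations \emph{$C$-linear maps}. Modules form an $(\infty,2)$-category with hom-categories $\Fun_C(M,N)$, in which weighted limits and colimits are computed pointwise.

Let $\hC_x=\hC(x,-)$. By the enriched Yoneda lemma \cite{Hi}, evaluation at $1_x$ is an equivalence $\Fun_C(\hC_x,N)\simeq N(x)$.

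The pointwise right adjoints of a linear map $L$ carry mates $cL^R\to L^Rc$. These are compatible with composition of linear maps, and they are invertible if $L$ has a right adjoint in the $(\infty,2)$-category of modules.
\end{rec}

\subsection{Adjoining right adjoints}

\begin{defn}
Let $S$ be a set of 1-cells of $C$. A functor $j\colon C\to D$ \emph{freely adjoins right adjoints to $S$} if, for every $\V$-2-category $K$, the map $\Map(D,K)\to\Map(C,K)$ is an equivalence onto the components of the functors that carry $S$ to left adjoints. We then write $D=C[S^R]$.
\end{defn}

The following presentation is the one used by Riehl and Shulman \cite[\S11]{RS}.

\begin{lem}
Such a functor exists, and its universal property holds also for large $K$.
\end{lem}
\begin{proof}
For each $f\in S$, attach a 1-cell $u$, 2-cells $\epsilon\colon fu\Rightarrow1$ and $\eta,\eta'\colon1\Rightarrow uf$, and homotopies $\epsilon f\cdot f\eta\simeq\mathrm{id}_f$ and $u\epsilon\cdot\eta'u\simeq\mathrm{id}_u$. Consider the space of such data on a 1-cell $f$ of $K$. For any of its points, interchange gives $\eta'\simeq u\epsilon f\cdot uf\eta\cdot\eta'\simeq u\epsilon f\cdot\eta'uf\cdot\eta\simeq\eta$, so $\epsilon$ is the counit of an adjunction.

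Conversely, suppose that $f$ is a left adjoint. Its counits are the terminal objects of the $\infty$-category of pairs $(u,fu\Rightarrow1)$, so they form a contractible space. For a counit $\epsilon$, the maps $\eta\mapsto\epsilon f\cdot f\eta$ and $\eta'\mapsto u\epsilon\cdot\eta'u$ are equivalences of mapping spaces. Hence the remaining data also form a contractible space.
\end{proof}

From now on $D=C[S^R]$. The letters $f,g$ denote members of $S$, and $u,v$ their right adjoints. We usually omit $j$ when applying it to objects and 1-cells.

\begin{obs}[words]\label{obs:words}
Let $C\to E$ carry $S$ to left adjoints. A \emph{word} is a string of 1-cells of $C$ and right adjoints of members of $S$, whose endpoints match as objects of $C$. We say that $E$ is \emph{generated by words} if $C\to E$ is essentially surjective and each 1-cell between objects of $C$ is equivalent to the composite of a word.

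This holds for $D$. Indeed, the words span a locally full $D'\to D$ with the objects of $C$, and $C\to D'$ carries $S$ to left adjoints. So $D'\to D$ has a section under $C$.
\end{obs}

\begin{lem}\label{lem:modules}
A $C$-module extends to a $D$-module if and only if each $f\in S$ acts by a left adjoint in $\PrV$. A $C$-linear map $F$ between $D$-modules extends to a $D$-linear map if and only if the mates $Fu\to uF$ are invertible. In both cases the space of extensions is then contractible.
\end{lem}
\begin{proof}
Apply the universal property to $K=\PrV$ and to $K=\Fun([1],\PrV)$. A 1-cell of the latter is a left adjoint exactly when its two components are left adjoints and the mate of its square is invertible \cite[\S4]{Hau2}.
\end{proof}

\section{The 2-cells of the free construction}

Our formulas will come from showing that certain right adjoint functors are $C$-linear. We first give a criterion for this, and then apply it twice.

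\subsection{Right adjoints of linear maps}

For a $D$-module $N$ and $n\in N(x)$, let $\hat n\colon\hD_x\to N$ be the $D$-linear map $w\mapsto wn$. It has a universal property among maps that are only $C$-linear.

\begin{lem}\label{lem:key}
For every $C$-linear map $F\colon\hD_x\to N$, evaluation at $1_x$ is an equivalence
\[\Map_{\Fun_C(\hD_x,N)}(F,\hat n)\longrightarrow\Map_{N(x)}(F1,n).\]
\end{lem}
\begin{proof}
Let $I$ be the pullback of $N^{[1]}\to N\times N$ along $(F,\hat n)$, formed in $C$-modules. The objects of $I(y)$ are pairs $(w,\phi\colon Fw\to wn)$, and the space of maps $(w,\phi)\to(w',\phi')$ is the equaliser of the two evident maps $\Map(w,w')\rightrightarrows\Map(Fw,w'n)$. The projection $\pi\colon I\to\hD_x$ is pointwise conservative, and $\Map(F,\hat n)$ is the space of its $C$-linear sections.

Let $f\colon X\to Y$ lie in $S$ and let $(w',\phi')\in I(Y)$. Define $\psi\colon F(uw')\to uw'n$ as the transpose of
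\[fF(uw')\simeq F(fuw')\longrightarrow Fw'\xrightarrow{\ \phi'\ }w'n.\]
By this choice, the counit $fuw'\to w'$ lifts to a map $f(uw',\psi)\to(w',\phi')$. For $(w,\phi)\in I(X)$, the resulting map
\[\Map\bigl((w,\phi),(uw',\psi)\bigr)\longrightarrow\Map\bigl(f(w,\phi),(w',\phi')\bigr)\]
is induced on equalisers by the transposition equivalences $\Map(w,uw')\simeq\Map(fw,w')$ and $\Map(Fw,uw'n)\simeq\Map(fFw,w'n)$. It is therefore an equivalence. So the right adjoint of $f\colon I(X)\to I(Y)$ commutes with $\pi$, by way of the mate. As $\pi$ is conservative, this right adjoint preserves colimits and $\V$-tensors. By lemma~\ref{lem:modules}, $I$ is a $D$-module and $\pi$ is $D$-linear.

If $s$ is a $C$-linear section of $\pi$, then $\pi$ carries the mate $su\to us$ to an equivalence, because the mates for $\pi$ and for $\pi s\simeq\mathrm{id}$ are invertible. So $s$ is $D$-linear, in an essentially unique way. By the Yoneda lemma for $D$, the space of sections is the fibre of $I(x)\to\hD(x,x)$ over $1_x$, which is $\Map(F1,n)$.
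\end{proof}

\begin{prop}\label{prop:criterion}
Let $G$ be a $D$-module, let $z\in G(x)$, and let $\kappa\colon G\to\hD_x$ be a $C$-linear map with $\kappa z\simeq1_x$. Suppose that evaluation at $z$ gives an equivalence
\begin{equation}\label{eq:criterion}
\Map_{\Fun_C(G,N)}(F,\hat n\kappa)\simeq\Map_{N(x)}(Fz,n)
\end{equation}
for all $D$-modules $N$, all $n\in N(x)$, and all $C$-linear $F$. Then $\kappa\dashv\hat z$ in $C$-modules, with unit invertible at $z$. In particular the mates $c\kappa^R\to\kappa^Rc$ are invertible.
\end{prop}
\begin{proof}
By \eqref{eq:criterion} there is a transformation $\eta\colon\mathrm{id}_G\to\hat z\kappa$ whose component at $z$ is the identity. By lemma~\ref{lem:key} there is $\epsilon\colon\kappa\hat z\to\hat1=\mathrm{id}$ whose component at $1$ is the identity. The composite $\hat z\epsilon\cdot\eta\hat z$ is the identity at $1$, so it is homotopic to the identity by lemma~\ref{lem:key}. The composite $\epsilon\kappa\cdot\kappa\eta$ is the identity at $z$, so it is homotopic to the identity by \eqref{eq:criterion}.
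\end{proof}

\subsection{The Whitman conditions}

\begin{defn}
A functor $j\colon C\to E$ induces adjunctions $j_!\dashv j^*$ between $\hC(x,y)$ and $\widehat E(x,y)$ for objects $x,y$ of $C$. We say that $j$ satisfies the \emph{Whitman conditions} if the following hold for all 1-cells $a\colon x\to x'$ and $b\colon x\to y$ of $E$ and $c\colon y\to y'$ of $C$.
\begin{enumerate}
\item[(W1)] The functor $j$ is locally fully faithful, and the mate $c\,j^*w\to j^*(cw)$ is invertible for all $w\in\widehat E(x,y)$.
\item[(W2)] The counit $j_!j^*(1_x/a)\to1_x/a$ is invertible.
\item[(W3)] The naturality square of the counit at $\beta$ is a pushout in $\widehat E(x',y')$:
\[\xymatrix{
j_!j^*(c(b/a))\ar[r]\ar[d]& c(b/a)\ar[d]^{\beta}\\
j_!j^*((cb)/a)\ar[r]& (cb)/a.}\]
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:W1}
The functor $j\colon C\to D$ satisfies \textup{(W1)}.
\end{prop}
\begin{proof}
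Each $f$ acts on $\hC_x$ by a left Kan extension functor. So $\hC_x$ is a $D$-module, by \ref{rec:presheaves}(ii) and lemma~\ref{lem:modules}. Apply proposition~\ref{prop:criterion} to $\kappa=j_!\colon\hC_x\to\hD_x$ and $z=1_x$; here \eqref{eq:criterion} is the Yoneda lemma for $C$. We find that the mates $cj^*\to j^*c$ are invertible, and that the unit $\mathrm{id}\to j^*j_!$ is a $C$-linear transformation invertible at $1_x$. By the Yoneda lemma again the unit is invertible. On representables this says that $j$ is locally fully faithful.
\end{proof}

\begin{prop}\label{prop:W23}
The functor $j\colon C\to D$ satisfies \textup{(W2)} and \textup{(W3)}.
\end{prop}
\begin{proof}
Fix $a\colon x\to x'$, so that $\hat a\colon\hD_{x'}\to\hD_x$ is the map $q\mapsto qa$. Let $G$ be the cocomma object in $C$-modules of the span
\[\hD_{x'}\xleftarrow{\ j_!\ }\hC_{x'}\xrightarrow{\ \hat aj_!\ }\hD_x.\]
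Thus $G$ is universal with maps $\lambda\colon\hD_{x'}\to G$ and $\iota\colon\hD_x\to G$ and a transformation $\gamma\colon\lambda j_!\to\iota\hat aj_!$. Define $\kappa\colon G\to\hD_x$ by $\kappa\lambda=\hat a$, $\kappa\iota=\mathrm{id}$, and $\kappa\gamma=\mathrm{id}$. Put $z=\iota(1_x)$.

We check the hypotheses of proposition~\ref{prop:criterion}. The span, with its $C$-action, is obtained by applying $\PP$ to spans of small $\V$-categories. By \ref{rec:presheaves}(i), each $f$ therefore acts on $G$ by a morphism of the form $k_!$, and so $G$ is a $D$-module. A $C$-linear map $F\colon G\to N$ amounts to maps $F\lambda$ and $F\iota$ together with an arrow $F\lambda(1)\to F\iota(a)$. Since $\hat n\hat a\simeq\widehat{an}$, we get
\[\Map(F,\hat n\kappa)\simeq\Map(F\lambda,\widehat{an})\times_{\Map(F\lambda(1),\,an)}\Map(F\iota,\hat n).\]
By lemma~\ref{lem:key}, the first factor maps to the base by an equivalence, and the second factor is $\Map(Fz,n)$. This proves \eqref{eq:criterion}. We conclude that
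\begin{equation}\label{eq:linear}
\iota(1)\simeq\kappa^R(1)\qquad\text{and the mate}\qquad c\kappa^R(b)\to\kappa^R(cb)\quad\text{is invertible}.
\end{equation}

It remains to interpret \eqref{eq:linear}. Put $\Theta w=j_!j^*(w/a)$, a cocontinuous functor of $w$. By \ref{rec:presheaves}(iii), $G(y)$ is the $\infty$-category of triples
\[t=(w,q,\phi),\qquad w\in\hD(x,y),\quad q\in\hD(x',y),\quad\phi\colon\Theta w\to q,\]
with $\iota^Rt=w$ and $\lambda^Rt=q$. Colimits are computed componentwise, so $\lambda^R$ is cocontinuous. Moreover
\[\lambda q=(\varnothing,q,!),\qquad\iota w=(w,\Theta w,\mathrm{id}),\qquad\kappa^Rw=(w,\,w/a,\,\text{counit}).\]
The first half of \eqref{eq:linear} now gives (W2).

These formulas show that $\lambda$ is fully faithful, and that the counit $\lambda\lambda^Rt\to t$ is a cobase change of $\lambda\Theta w\to\iota w$. Apply the cocontinuous functor $\lambda^R(c\,{-})$ and use the linearity of $\lambda$ and $\iota$. We find that the mate $c\lambda^Rt\to\lambda^R(ct)$ is a cobase change of a map $c\Theta w\to\Theta(cw)$. Now $\beta$ is the mate for $\hat a=\kappa\lambda$, so it factors as
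\[c\lambda^R\kappa^Rb\longrightarrow\lambda^R(c\kappa^Rb)\longrightarrow\lambda^R\kappa^R(cb).\]
The second map is invertible by \eqref{eq:linear}. Taking $t=\kappa^Rb$, we obtain a pushout square exhibiting $\beta$ as a cobase change of a map $c\Theta b\to\Theta(cb)$.

Both $c\Theta b$ and $\Theta(cb)$ lie in the essential image of $j_!$, where the counit is invertible by (W1). Since $j_!j^*$ is cocontinuous, applying it to this pushout exhibits $j_!j^*\beta$ as a cobase change of the same map. Pasting the new pushout with the square in (W3) gives back the original one. So the square in (W3) is a pushout.
\end{proof}

\subsection{The recursion}

Let $j\colon C\to E$ carry $S$ to left adjoints. For 1-cells $a\colon x\to x'$ and $b\colon x\to y$ of $E$, put
\[[a,b]=j^*(b/a)\in\hC(x',y),\qquad\text{so that}\qquad[a,b](p)=\Hom_E(pa,b).\]
The assignments $\theta\mapsto\theta\cdot p\epsilon a$ and $\theta\mapsto c\theta$ on 2-cells $\theta\colon pa\Rightarrow b$ define maps
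\[\alpha\colon[a,b]f\to[ua,b]\qquad\text{and}\qquad\beta\colon c[a,b]\to[a,cb].\]

\begin{prop}\label{prop:recursion}
If $j$ satisfies the Whitman conditions, then:
\begin{enumerate}
\item[(R1)] $[ca,b]\simeq[a,b]/c$ and $[a,ub]\simeq f\bs[a,b]$;
\item[(R2)] $[1,1]\simeq1$, and $\beta\colon c[1,b]\to[1,cb]$ is invertible;
\item[(R3)] $\alpha\colon[a,1]f\to[ua,1]$ is invertible;
\item[(R4)] there is a pushout square
\[\xymatrix{
c[a,b]f\ar[r]^-{c\alpha}\ar[d]_{\beta f}& c[ua,b]\ar[d]^{\beta}\\
{[a,cb]f}\ar[r]^-{\alpha}& {[ua,cb].}}\]
\end{enumerate}
These equivalences and this square are natural in $a$. They are compatible with the whiskering maps $[a,b]\to[ae,be]$ for 1-cells $e$ of $E$, and with functors $E\to E'$ under $C$.
\end{prop}
\begin{proof}
Statement (R1) follows from the definitions and from $f\dashv u$, and (R2) follows from (W1). For the rest, consider $\Phi(w)=j^*(wf)$. This functor is cocontinuous, and by (W1) it is $C$-linear, as is the counit of $j_!\dashv j^*$. We have $\Phi(j_!P)\simeq Pf$. Since $wf\simeq w/u$, we also have $\Phi(b/a)\simeq[ua,b]$. Under these equivalences, $\Phi$ carries the counit at $w$ to the mate $(j^*w)f\to j^*(wf)$, which for $w=b/a$ is $\alpha$. Applying $\Phi$ to (W2) and (W3) gives (R3) and (R4).

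Thus (R4) is the naturality square of this mate at $\beta\colon c(b/a)\to(cb)/a$. The map $\beta$ is natural in $a$ and commutes with whiskering by $e$, and a functor under $C$ commutes with both $\beta$ and the mate. This gives the last assertion for (R4); for the other statements it is immediate.
\end{proof}

\begin{thm}[structure of free adjoints]\label{thm:main}
Let $C$ be a small $\V$-2-category, $S$ a set of 1-cells, and $j\colon C\to E$ a functor carrying $S$ to left adjoints. Then $j$ freely adjoins right adjoints to $S$ if and only if $E$ is generated by words and $j$ satisfies the Whitman conditions. In that case all the objects of 2-cells of $E$ are computed by the recursion \textup{(R1)--(R4)}.
\end{thm}
\begin{proof}
The conditions are necessary by observation~\ref{obs:words} and propositions~\ref{prop:W1} and~\ref{prop:W23}. Given words $a,b$, rule (R1) applies if $a$ begins with a 1-cell of $C$ or $b$ begins with a right adjoint. Otherwise $a$ is empty or of the form $ua'$, and $b$ is empty or of the form $cb'$, so one of (R2)--(R4) applies. Each step reduces the total length, until we reach $[1,1]$.

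Conversely, suppose that the conditions hold, and let $D\to E$ be the induced functor. By proposition~\ref{prop:recursion} and induction on total length, $[a,b]_D\to[a,b]_E$ is invertible for all words $a,b$. Evaluating at an identity shows that $D\to E$ is locally fully faithful. Since both sides are generated by words, it is an equivalence.
\end{proof}

\subsection{Adjoining all adjoints}

\begin{thm}[embedding]\label{thm:embedding}
There is an initial functor $C\to C^{\adj}$ to a $\V$-2-category in which every 1-cell has both adjoints. It is locally fully faithful, as is $C[S^R]\to C^{\adj}$ for every $S$.
\end{thm}
\begin{proof}
Reversing 1-cells exchanges left and right adjoints, so freely adjoining left adjoints is also locally fully faithful. Form $C=C_0\to C_1\to\cdots$ by alternately adjoining right and left adjoints to all 1-cells, and let $C^{\adj}$ be the colimit. Filtered colimits of enriched $\infty$-categories are computed on objects and hom-objects. Hence each $C_i\to C^{\adj}$ is locally fully faithful, and every 1-cell of $C^{\adj}$ comes from some $C_i$ and so has both adjoints. If all 1-cells of $K$ have both adjoints, then $\Map(C_{i+1},K)\simeq\Map(C_i,K)$ for all $i$, which gives the universal property. Finally, $C[S^R]^{\adj}\simeq C^{\adj}$.
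\end{proof}

Taking $C$ to have one object, we obtain the following.

\begin{cor}
Every small monoidal $\V$-category admits a fully faithful monoidal functor to one in which all objects have left and right duals.
\end{cor}

\begin{ex}[adjoints for higher cells]\label{ex:higher}
Let $A$ be the strictly commutative monoidal groupoid with objects $x^i$, $i\geq0$, in which the automorphism group of $x^i$ is $\{1,t\}$ for $i\leq1$ and trivial for $i\geq2$. Morphisms are tensored by multiplying them. For $k\geq2$, the $k$-fold delooping $B^kA$ has $x$ as a $k$-cell.

Suppose that a functor $B^kA\to E$ gives $x$ an adjoint $x^\vee$. The endomorphisms of the identity $(k-1)$-cell in $E$, with equivalence classes of $(k+1)$-cells, form a braided monoidal category. There $x$ is a retract of $xx^\vee x\cong xxx^\vee$. The scalar $t$ acts trivially on $xx$, and hence on $x$. So the functor identifies two distinct $(k+1)$-cells, and theorem~\ref{thm:embedding} has no analogue for adjoints of $k$-cells.
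\end{ex}

\section{Coherence}

In this section $\V$ is the $\infty$-category of spaces. We call an $(\infty,2)$-category a \emph{2-category} if its spaces of 2-cells are discrete. When $C[S^R]$ or $C^{\adj}$ is a 2-category, its universal property identifies it with the corresponding classical construction. Some hypothesis on $C$ is needed for this.

\subsection{Ordinary categories}

\begin{ex}[every homotopy type occurs]
Let $I$ be a small category. Let $C$ be the 2-category with objects $x,X,Y$ and with $C(x,X)=I$, $C(X,Y)=\{f\}$, $C(x,Y)=\{b\}$, and no other 1-cells except identities. Take $S=\{f\}$. Then $[1,ub]=f\bs b$ is the terminal presheaf on $I$. By (R2), $\Hom_D(b,fub)$ is its colimit, the classifying space of $I$.
\end{ex}

Over an ordinary category the answer is far more restricted. We say that $S$ has \emph{unique diagonals} if, for all $f\colon X\to Y$ and $g\colon X'\to Y'$ in $S$, an arrow $k\colon Y\to X'$ is determined by $kf$ and $gk$. For instance, this holds if $S$ consists of monomorphisms, or of epimorphisms. It fails if $S$ contains a non-identity idempotent.

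\begin{thm}\label{thm:ordinary}
Let $C$ be an ordinary category and $S$ a set of arrows.
\begin{enumerate}
\item[(i)] Every space of 2-cells of $C[S^R]$ is a 1-type.
\item[(ii)] $C[S^R]$ is a 2-category if and only if $S$ has unique diagonals.
\end{enumerate}
\end{thm}
\begin{proof}
The hom-categories of $C$ are sets, so $[a,b]$ is a space over a set, with total space $T(a,b)=\coprod_p\Hom_D(pa,b)$. Left Kan extension does not change total spaces. Hence (R4) exhibits $T(ua,cb)$ as the homotopy pushout of
\begin{equation}\label{eq:total}
T(ua,b)\xleftarrow{\ \alpha\ }T(a,b)\xrightarrow{\ \beta\ }T(a,cb).
\end{equation}

(i) Call a map \emph{faithful} if it is injective on all fundamental groups. We show by induction on total length that $T(a,b)$ is a 1-type, that $\alpha\colon T(a',b)\to T(a,b)$ is faithful if $a=ua'$, and that $\beta\colon T(a,b')\to T(a,b)$ is faithful if $b=cb'$.

If $a=c'a'$, then by (R1) each fibre of $T(a,b)$ is a fibre of $T(a',b)$, and the maps $\beta$ agree on fibres. So the claim follows from that for $(a',b)$. If $b=vb'$, it follows in the same way from that for $(a,b')$. Of the remaining cases, those in which $a$ or $b$ is empty are covered by (R2) and (R3). Otherwise $T(a,b)$ is a homotopy pushout of 1-types along faithful maps. By the theory of graphs of groups \cite[Theorem 1B.11]{Hat}, such a pushout is a 1-type and its coprojections are faithful.

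(ii) Suppose that $S$ has unique diagonals. We show by the same induction that $T(a,b)$ is a set, and that $\alpha\colon T(a',b)\to T(a,b)$ is injective if $a=ua'$. Only two cases do not follow at once from (R1)--(R3).

If $a=ua'$ and $b=cb'$, we have a homotopy pushout of sets along an injection $\alpha$. This is a set, and the cobase change of $\alpha$ is injective. If $a=ua'$ and $b=vb'$, then $T(a,b)$ is a set by (R1). An element of $T(a',vb')$ is a pair $(k,\theta\colon gka'\Rightarrow b')$. Its image under $\alpha$ determines $kf$ and the element $\alpha(gk,\theta)$ of $T(ua',b')$. By induction it determines $gk$ and $\theta$, and so by hypothesis it determines $k$.

Conversely, suppose that $k\neq k'$ while $kf=k'f$ and $gk=gk'$. Put $r=gkf$, and consider \eqref{eq:total} with $a=f$, $b=vr$, and $c=g$. By adjunction and (W1), $T(f,vr)$ is the set of arrows $p$ with $gpf=r$. The point $\alpha(p)$ lies over $pf$ and is the transpose of $(gp)\epsilon f$. The point $\beta(p)$ lies over $gp$ and is $g\eta(pf)$, where $\eta$ is the unit of $g\dashv v$. Both depend only on $pf$ and $gp$. So the double mapping cylinder of \eqref{eq:total} has two distinct edges, $k$ and $k'$, joining the same two components. These give a non-trivial loop in $T(uf,gvr)$.
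\end{proof}

\begin{ex}[the free adjunction]
For $C=[1]$ we recover the theorem of Riehl and Verity. By theorem~\ref{thm:ordinary}, $D$ is a 2-category. The classical universal property of $\Adj$ then gives a retraction of the canonical functor $D\to\Adj$, which is therefore locally faithful. Since $\Adj$ is generated by $f,u,\eta,\epsilon$, this functor is an equivalence.
\end{ex}

\subsection{Tame 2-categories}

To reach $C^{\adj}$ we need a hypothesis that survives the passage from $C$ to $C[S^R]$.

\begin{defn}
A presheaf is \emph{free} if it is a coproduct of representables. A map of presheaves is \emph{free} if it is a coproduct inclusion $P\to P\sqcup Q$ with $Q$ free. An $(\infty,2)$-category $C$ is \emph{right tame} if the presheaf $b/a$ and the map $\beta\colon c(b/a)\to(cb)/a$ are free for all 1-cells $a,b,c$. It is \emph{tame} if $C$, $C^{\op}$, $C^{\co}$, and $C^{\coop}$ are right tame. Here $\op$ reverses 1-cells and $\co$ reverses 2-cells.
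\end{defn}

\begin{obs}\label{obs:free}
Free maps are closed under composition, coproducts, and cobase change. They are preserved by any cocontinuous functor that carries representables to free presheaves. So if $C$ is right tame, then ${-}/a$ preserves free presheaves and free maps, and $c(P/a)\to(cP)/a$ is free for every free $P$.

If $C$ is tame, the same holds for $a\bs{-}$ and right whiskering. In addition, the copresheaves $\Hom_C(p,c\,{-})$ and $\Hom_C(p,{-}f)$ are free, and so is the whiskering map $g\Hom_C(p,{-}f)\to\Hom_C(gp,{-}f)$, whose domain is a left Kan extension along composition with $g$.
\end{obs}

\begin{prop}\label{prop:tame}
Let $C$ be tame and let $S$ consist of all its 1-cells. Then every $[a,b]$ is free, and $D=C[S^R]$ is tame.
\end{prop}
\begin{proof}
\emph{Step 1: the presheaves $[a,b]$.} We show by induction on the word $a$ that $[a,1]$ is free and that $\beta\colon c[a,b]\to[a,cb]$ is free for all $b,c$. These claims imply that each $[a,b]$ is free, by induction on $b$, since $f\bs{-}$ preserves free presheaves.

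For $a=1$, use (R2). For $a=c'a'$, the presheaf $[a,1]=[a',1]/c'$ is free, and $\beta$ is the composite
\[c([a',b]/c')\longrightarrow(c[a',b])/c'\longrightarrow[a',cb]/c',\]
in which both maps are free by observation~\ref{obs:free}. For $a=ua'$, the presheaf $[a,1]=[a',1]f$ is free, and by (R4) $\beta$ is a cobase change of the free map $c[a',b]f\to[a',cb]f$.

\emph{Step 2: $D$ is right tame.} If $c$ lies in $C$, then by (W1) and (W3) the map $c(b/a)\to(cb)/a$ is a cobase change of $j_!(c[a,b])\to j_![a,cb]$, so it is free. If $c=u$, it is invertible. By composition it is free for every word $c$. By (W2), the presheaf $1/a=j_![a,1]$ is free. The free map $b(1/a)\to b/a$ then shows that $b/a$ is free.

\emph{Step 3: $D^{\op}$ is right tame.} We must show that $a\bs b$ and $(a\bs b)e\to a\bs(be)$ are free for all 1-cells $a,b,e$ of $D$. The class of those $a$ for which this holds is closed under composition, by the argument used for $c'a'$ in step 1. It contains the 1-cells of $C$, since for these $a\bs b$ is represented by $a^Rb$, where $a\dashv a^R$. It remains to treat the right adjoint $u$ of a 1-cell $f\colon X\to Y$ of $C$.

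For $p\colon X\to y$ in $C$ and $b\colon x\to y$ in $D$, define presheaves on $D(x,Y)$ by
\begin{align*}
A_p(b)&=([{-},b]f)(p)=\int^k\Hom_C(p,kf)\times(k\bs b),\\
B_p(b)&=[u\,{-},b](p)=(pu)\bs b.
\end{align*}
The map $\alpha$ gives $\alpha_p(b)\colon A_p(b)\to B_p(b)$. Since $\Hom_C(p,{-}f)$ is free, $A_p(b)$ is a coproduct of representables $k^Rb$, over a family of $k$ that does not depend on $b$. So $A_p(b)$ is free and $A_p(b)e\to A_p(be)$ is invertible.

Next, write $\Hom_C(p,c\,{-})=\coprod_i\Hom_C(d_i,{-})$, so that $(cP)(p)=\coprod_iP(d_i)$. Evaluating (R4) at $p$, naturally in $a$, gives a pushout
\begin{equation}\label{eq:AB}
\vcenter{\xymatrix@C=4.5em{
\coprod_iA_{d_i}(b)\ar[r]^-{\coprod_i\alpha_{d_i}(b)}\ar[d]&\coprod_iB_{d_i}(b)\ar[d]\\
A_p(cb)\ar[r]^-{\alpha_p(cb)}&B_p(cb).}}
\end{equation}

We claim that $\alpha_p(b)$ is free for all $p$, by induction on $b$. It is invertible for $b=1$ by (R3), and \eqref{eq:AB} handles $cb$. For $vb$, with $g\dashv v$, it factors as
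\[A_p(vb)\longrightarrow A_{gp}(b)\xrightarrow{\ \alpha_{gp}(b)\ }B_{gp}(b)\simeq B_p(vb).\]
Since $k\bs(vb)\simeq(gk)\bs b$, the first map is the image of the free map $g\Hom_C(p,{-}f)\to\Hom_C(gp,{-}f)$ under the functor $W\mapsto\int^lW(l)\times(l\bs b)$. This functor is cocontinuous and carries corepresentables to representables. So the first map is free, which proves the claim. In particular $B_p(b)$ is free.

Finally we show that $B_p(b)e\to B_p(be)$ is free for all $p$ and $e$, again by induction on $b$. For $b=1$, it is identified with $\alpha_p(e)$ by way of $B_p(1)e\simeq A_p(1)e\simeq A_p(e)$. For $vb$, it is $B_{gp}(b)e\to B_{gp}(be)$. For $cb$, whisker \eqref{eq:AB} by $e$ and map the result to the square \eqref{eq:AB} for $be$. This map of pushouts is invertible on the left column. Hence $B_p(cb)e\to B_p(cbe)$ is a cobase change of the coproduct of the free maps $B_{d_i}(b)e\to B_{d_i}(be)$. Taking $p=1_X$ completes this step.

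\emph{Step 4: duality.} Reversing both 1-cells and 2-cells preserves the relation $f\dashv u$, so $D^{\coop}\simeq C^{\coop}[S^R]$. Steps 2 and 3 for $C^{\coop}$ show that $D^{\coop}$ and $D^{\co}$ are right tame.
\end{proof}

\begin{cor}\label{cor:tame}
If $C$ is tame, then each space of 2-cells of $C^{\adj}$ is a coproduct of spaces of 2-cells of $C$. In particular, if $C$ is a tame 2-category then $C^{\adj}$ is a 2-category.
\end{cor}
\begin{proof}
By proposition~\ref{prop:tame} and its dual, each $C_i$ in the proof of theorem~\ref{thm:embedding} is tame, and each space of 2-cells of $C_{i+1}$ is a value of a free presheaf on a hom-category of $C_i$.
\end{proof}

\subsection{Categories, monads, and computads}

A \emph{computad} is a directed graph together with a set of generating 2-cells between parallel paths. It is \emph{positive} if all these paths are non-empty. We first describe the strict 2-category $F$ that it generates.

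\begin{obs}[rewriting in a positive computad]\label{obs:rewriting}
A 2-cell of $F$ out of a path $w$ is a sequence of rewrites, modulo interchange of consecutive disjoint rewrites. Name the letters of $w$ by their positions. Name each rewrite by its generator and the letters it consumes, and each letter it produces by that rewrite and a position. These names are distinct and are unaffected by interchange.

Partially order the rewrites by dependence, generated by the relation of consuming a letter that another has produced. By positivity, two consecutive rewrites can be interchanged exactly when they are incomparable. So the representatives of a 2-cell are the linear extensions of its poset. It follows that a 2-cell out of $w$ is determined by its set of named rewrites, and that its factorisations $\theta_2\cdot\theta_1$ correspond bijectively to the down-closed subsets of its poset.
\end{obs}

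The cubes in the next proof are those used by Farley in the study of diagram groups \cite{Fa}.

\begin{lem}\label{lem:computad}
For a positive computad, $F$ is tame, and it is the free $(\infty,2)$-category on the computad.
\end{lem}
\begin{proof}
Call a 2-cell $ka\Rightarrow b$ \emph{reduced} if each of its rewrites consumes a letter of $a$ or depends on one that does. In any $\theta\colon pa\Rightarrow b$, the rewrites without this property form a down-closed set. So $\theta=\theta'\cdot\phi a$ for a unique $\phi\colon p\Rightarrow k$ and a unique reduced $\theta'\colon ka\Rightarrow b$. Thus $b/a$ is the coproduct of the representables $k$, indexed by the reduced cells. The map $\beta$ carries the summand indexed by $\theta'$ isomorphically to that indexed by $c\theta'$, and $\theta'\mapsto c\theta'$ is injective. So $F$ is right tame. The duals of a positive computad are positive, so $F$ is tame.

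Categories enriched in the Joyal model structure present $(\infty,2)$-categories \cite{Hau1}. The free $(\infty,2)$-category is therefore presented by the simplicial computad, in the sense of \cite[\S2]{RV}, with an atomic 0-arrow for each edge and an atomic 1-arrow for each generating 2-cell. Its hom-space $K$ from $x$ to $y$ is glued from cubes $(\Delta^1)^n$, one for each path equipped with $n$ disjoint rewrites. The homotopy category of $K$ is $F(x,y)$, so it suffices to show that the $\infty$-category presented by $K$ has discrete mapping spaces.

Fix a vertex $w$, and let $K_w\to K$ be the pullback of the nerve of the projection $w\downarrow F(x,y)\to F(x,y)$. This is a left fibration with discrete fibres. It too is glued from cubes, one for each cube of $K$ with a lift of its initial vertex. By observation~\ref{obs:rewriting}, the cubes with final vertex $\theta$ correspond to the sets of maximal rewrites of $\theta$. If there are $n$ maximal rewrites, these cubes are the faces of a single $n$-cube that contain its final vertex. Its other faces end at 2-cells with fewer rewrites, and $n\geq1$ unless $\theta=\mathrm{id}_w$.

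Filtering by the number of rewrites, we see that $K_w$ is built from the vertex $\mathrm{id}_w$ by pushouts of $n$-fold Leibniz products of $\{0\}\subset\Delta^1$, with $n\geq1$. These maps are left anodyne. Hence $K_w$ is the left fibration corepresented by $w$ \cite[\S\S2.1, 2.2.1]{HTT}, and its discrete fibres are the mapping spaces out of $w$.
\end{proof}

\begin{thm}[coherence for iterated adjoints]\label{thm:coherence}\leavevmode
\begin{enumerate}
\item[(i)] For an ordinary category $C$, the $(\infty,2)$-category $C^{\adj}$ is a 2-category if and only if the set of all arrows of $C$ has unique diagonals.
\item[(ii)] If $\Mnd$ is the free homotopy coherent monad, then $\Mnd^{\adj}$ is a 2-category.
\item[(iii)] The free $(\infty,2)$-category with adjoints on a positive computad is a 2-category.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The condition is necessary by theorems~\ref{thm:embedding} and~\ref{thm:ordinary}. Conversely, in an ordinary category $b/a$ is the set of arrows $k$ with $ka=b$, and $\beta$ is the function $k\mapsto ck$. Uniqueness of diagonals says that $\beta$ is injective. The condition is self-dual, so $C$ is tame and corollary~\ref{cor:tame} applies.

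(ii) The 2-category $\Mnd$ has one object, whose endomorphisms are the finite ordinals under ordinal sum \cite[\S6.1]{RV}. It is isomorphic to $\Mnd^{\op}$, so by corollary~\ref{cor:tame} it is enough to show that $\Mnd$ and $\Mnd^{\co}$ are right tame. We may assume that $a$ is non-empty.

An order-preserving map $p+a\to b$ consists of a map $\phi\colon a\to b$ and a map from $p$ to the initial segment of $b$ ending at $\phi(\min a)$. So $b/a$ is free, with one summand for each $\phi$. An order-preserving map $b\to p+a$ consists of a decomposition $b=b_1+b_2$, a map $b_2\to a$, and a map $b_1\to p$. So $\Hom(b,{-}+a)$ is free, with one summand for each decomposition and map $b_2\to a$. In both cases, adding $c$ on the left carries distinct summands isomorphically to distinct summands.

(iii) Combine lemma~\ref{lem:computad} with corollary~\ref{cor:tame}.
\end{proof}

\end{document}
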